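\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand\GF{\operatorname{GF}}
\newcommand\val{\operatorname{val}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{theorem2}{Theorem~\ref{thm:algo}}
\newtheorem*{theorem3}{Theorem~\ref{thm:repre}}

\title{Valuated $\Gamma$-graphic delta-matroids, spanning trees,\\ and representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Lee, and Oum proved that the forests of a graph with vertex labels in an abelian group $\Gamma$, subject to a nonzero-sum condition on their trees, form a delta-matroid, and that a heaviest such forest can be found in polynomial time.
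We let each tree earn a reward $f(a)\in\R\cup\{-\infty\}$ depending on its label sum $a$, and determine exactly which functions $f$ always give a valuated delta-matroid.
For all of them, we find an optimal forest by one maximum spanning tree computation and linear additional time.
We also determine all pairs of an abelian group $\Gamma$ and a field $\F$ such that every $\Gamma$-graphic delta-matroid is representable over $\F$. The finite case proves a conjecture of Kim, Lee, and Oum.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study packings of trees in which every tree is rewarded or penalized according to the sum of its vertex labels.
Throughout, $\Gamma$ is an abelian group, written additively. A \emph{$\Gamma$-labelled graph} $(G,\gamma)$ consists of a graph $G=(V,E)$ and a map $\gamma:V\to\Gamma$. We write $\gamma(S)=\sum_{v\in S}\gamma(v)$, and similarly for edge weights.
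For $F\subseteq E$, let $\pi(F)$ be the partition of $V$ into the vertex sets of the components of $(V,F)$. We call $F$ \emph{acyclic} if $(V,F)$ is a forest.

Fix a function $f:\Gamma\to\R\cup\{-\infty\}$. Given a weight $w:E\to\R$, the \emph{value} of an acyclic set $F$ is
\[
  \val(F)=w(F)+\sum_{C\in\pi(F)}f(\gamma(C)).
\]
An acyclic set is \emph{optimal} if its value is finite and as large as possible.

\begin{tcolorbox}
  \textsc{Maximum Value Acyclic Set}\\
  \textbf{Input:} A $\Gamma$-labelled graph $(G,\gamma)$ and a weight $w:E(G)\to\R$.\\
  \textbf{Problem:} Find an optimal set, or report that none exists.
\end{tcolorbox}

Kim, Lee, and Oum~\cite{KLO} call a set $F\subseteq E$ \emph{$\gamma$-nonzero} if each $C\in\pi(F)$ either satisfies $\gamma(C)\neq0$ or is the vertex set of a component of $G$ on which $\gamma$ vanishes.
Extending the graphic delta-matroids of Oum~\cite{Oum}, they proved that the acyclic $\gamma$-nonzero sets form a delta-matroid $\mathcal G(G,\gamma)$~\cite[Theorem~1.1]{KLO}. These delta-matroids and their twists are called \emph{$\Gamma$-graphic}.
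In our terms, their theorem is the case in which $w=0$, $f(0)=-1$, and $f(a)=0$ for all $a\ne 0$; see Lemma~\ref{lem:special}.

Our first theorem finds all functions $f$ for which the conclusion holds with arbitrary weights.
We call $\mu:\Gamma\to\R\cup\{-\infty\}$ \emph{ultrametric} if $\mu(a-b)\le\max\{\mu(a),\mu(b)\}$ for all $a,b\in\Gamma$.

\begin{theorem}\label{thm:delta}
  Let $\Gamma$ be an abelian group and $f:\Gamma\to\R\cup\{-\infty\}$. The following are equivalent.
  \begin{enumerate}[label=\rm(\roman*)]
    \item\label{it:i} For every $\Gamma$-labelled graph and every weight, the optimal sets, if there are any, form a delta-matroid.
    \item\label{it:ii} $f=\mu+h$ for an ultrametric function $\mu$ and a group homomorphism $h:\Gamma\to\R$.
  \end{enumerate}
\end{theorem}

Up to sign, condition~\ref{it:i} says that $F\mapsto\sum_{C\in\pi(F)}f(\gamma(C))$ is a \emph{valuated delta-matroid} in the sense of Cheung, Chin, Liu, and Vinzant~\cite{CCLV}.
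They proved that the valuations of the principal minors of a symmetric matrix form such an object. Together with a determinant formula of~\cite{KLO}, this gives~\ref{it:i} when $\Gamma$ is the additive group of a valued field, $-f$ is its valuation, and no label is zero.
Symmetric matrices cannot account for all groups, as Corollary~\ref{cor:nofield} shows. Our proof that~\ref{it:ii} implies~\ref{it:i} is combinatorial, and it applies to a class of set functions defined without any group (Theorem~\ref{thm:setfunction}).

Kim, Lee, and Oum~\cite[Theorem~1.2]{KLO} found a maximum weight acyclic $\gamma$-nonzero set in polynomial time with the symmetric greedy algorithm of Bouchet~\cite{Bouchet87}. That algorithm makes one separation query for each edge, and a direct implementation takes quadratic time.
We show that even the more general problem is no harder than finding a maximum weight spanning forest. Arithmetic operations, comparisons, group operations, and evaluations of $f$ are counted as single steps.

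\begin{theorem}\label{thm:algo}
  Suppose that $f$ satisfies~\ref{it:ii} of Theorem~\ref{thm:delta}. Given a maximum weight spanning forest of $G$, one can solve \textsc{Maximum Value Acyclic Set} in time $O(|V(G)|)$.
\end{theorem}

For example, take $\Gamma=\Z_k$, label all vertices by $1$, and let $f(0)=-\lambda\le 0$ and $f(a)=0$ otherwise. We then pack trees while paying $\lambda$ for each tree whose order is divisible by $k$. With $\Gamma=\Z$, we may instead charge $\lambda$ for every factor of a given prime in the order of each tree.
For the original problem, Theorem~\ref{thm:algo} determines the complexity up to a linear term.

\begin{corollary}\label{cor:algo}
  Finding a maximum weight acyclic $\gamma$-nonzero set and finding a maximum weight spanning forest are reducible to each other in linear time. In particular, on a connected graph with $n$ vertices and $m$ edges, the first problem can be solved in expected time $O(m)$, and deterministically in time $O(m\,\alpha(m,n))$.
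\end{corollary}

Here $\alpha$ is the inverse Ackermann function. The same bounds follow for the two applications in~\cite[Corollaries~1.3 and~1.4]{KLO}, packing trees of order not divisible by $k$ and packing $S$-trees.

Our last theorem concerns representability.
It was shown in~\cite[Theorems~1.6 and~1.7]{KLO} that all $\Z_p^k$-graphic delta-matroids are representable over $\GF(p^\ell)$ if $k\le\ell$, and that if all $\Gamma$-graphic delta-matroids are representable over a finite field of characteristic $p$, then $p\Gamma=0$. The proof of the latter uses Ramsey's theorem, which needs the field to be finite, and it does not bound $|\Gamma|$. We settle the question for all groups and all fields.

\begin{theorem}\label{thm:repre}
  Let $\Gamma$ be an abelian group and $\F$ be a field. Every $\Gamma$-graphic delta-matroid is representable over $\F$ if and only if one of the following holds.
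  \begin{enumerate}[label=\rm(\alph*)]
    \item $\F$ has characteristic $0$ and $\Gamma$ is torsion-free.
    \item $\F$ has characteristic $p>0$, $p\Gamma=0$, and either $\F$ is infinite or $|\Gamma|\le|\F|$.
  \end{enumerate}
\end{theorem}

The finite case is the statement conjectured in~\cite[Conjecture~1.9]{KLO}.

\begin{corollary}
  For a nontrivial finite abelian group $\Gamma$ and a finite field $\F$, all $\Gamma$-graphic delta-matroids are representable over $\F$ if and only if $\Gamma\cong\Z_p^k$ and $\F\cong\GF(p^\ell)$ with $p$ prime and $1\le k\le\ell$.
\end{corollary}

Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:algo} presents the algorithm. Section~\ref{sec:valuated} deduces from the algorithm that~\ref{it:ii} implies~\ref{it:i} in Theorem~\ref{thm:delta}, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:repre} contains the proof of Theorem~\ref{thm:repre}.

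\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and loops and parallel edges are allowed. A \emph{spanning forest} is a maximal acyclic edge set. We write $\one_X$ for the characteristic vector of $X$, and we set $\max\emptyset=-\infty$.

\paragraph{Delta-matroids.}
Following Bouchet~\cite{Bouchet87}, a nonempty family $\mathcal F$ of subsets of a finite set $E$ forms a \emph{delta-matroid} if, for all $X,Y\in\mathcal F$ and $e\in X\triangle Y$, some $e'\in X\triangle Y$ satisfies $X\triangle\{e,e'\}\in\mathcal F$. The members of $\mathcal F$ are \emph{feasible}.
The \emph{twist} by $X\subseteq E$ has the feasible sets $F\triangle X$ with $F\in\mathcal F$. A \emph{minor} is obtained by twisting and then deleting some elements together with the feasible sets that meet them, provided that a feasible set remains.

Two members of a family $\mathcal F$ are \emph{adjacent} if their characteristic vectors span an edge of the convex hull of $\{\one_F:F\in\mathcal F\}$. We need one direction of the well-known polyhedral description of delta-matroids; see~\cite{BGW}.

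\begin{lemma}\label{lem:edges}
  If $\mathcal F\neq\emptyset$ and $|X\triangle Y|\le2$ for all adjacent $X,Y\in\mathcal F$, then $\mathcal F$ forms a delta-matroid.
\end{lemma}
\begin{proof}
  Let $X,Y\in\mathcal F$ and $e\in X\triangle Y$. The vector $\one_Y-\one_X$ is a positive combination of vectors $\one_W-\one_X$ with $W$ adjacent to $X$. These vectors are nonpositive on $X$ and nonnegative outside $X$, so nothing cancels. Hence one such $W$ satisfies $e\in X\triangle W\subseteq X\triangle Y$.
\end{proof}

\paragraph{Representable delta-matroids.}
For a matrix $A$, we denote by $A[X,Y]$ the submatrix with rows $X$ and columns $Y$, and we put $A[X]=A[X,X]$. Let $\mathcal F(A)$ consist of all $X$ with $A[X]$ nonsingular, including $X=\emptyset$.
A delta-matroid is \emph{representable over $\F$} if it is a twist of $(E,\mathcal F(A))$ for a symmetric or skew-symmetric matrix $A$ over $\F$. We use two standard facts.
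\begin{enumerate}[label=(R\arabic*)]
  \item\label{R1} If $(E,\mathcal F)$ is representable over $\F$ and $\emptyset\in\mathcal F$, then $\mathcal F=\mathcal F(A)$ for a symmetric or skew-symmetric matrix $A$ over $\F$ (Bouchet~\cite{Bouchet88}).
  \item\label{R2} Representability over $\F$ is inherited by minors (Bouchet and Duchamp~\cite{BD}).
\end{enumerate}

\paragraph{Ultrametric set functions.}
A triple in $\R\cup\{-\infty\}$ is \emph{balanced} if its maximum is attained at least twice, that is, if each entry is at most the maximum of the other two. The following are immediate for a balanced triple $(p,q,r)$.
\begin{enumerate}[label=(B\arabic*)]
  \item\label{B1} If $p<q$, then $r=q$.
  \item\label{B2} If $s\le0$, then $\max\{p,q+s\}=\max\{p,r+s\}$.
  \item\label{B3} Its entrywise maximum with another balanced triple is balanced.
\end{enumerate}
A real-valued function $\rho$ on the nonempty subsets of $V$ is \emph{ultrametric} if $(\rho(A),\rho(B),\rho(A\cup B))$ is balanced for all disjoint nonempty $A,B\subseteq V$. This notion is closely related to the proper functions of Goemans and Williamson~\cite{GW}. For an acyclic set $F$, let
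\[
  \val_\rho(F)=w(F)+\sum_{C\in\pi(F)}\rho(C),
\]
and call $F$ \emph{$\rho$-optimal} if it maximizes $\val_\rho$.

\begin{lemma}\label{lem:reduce}
  Let $f=\mu+h$ be as in~\ref{it:ii} of Theorem~\ref{thm:delta}. Then $\mu(a)=\frac12(f(a)+f(-a))$ for all $a$. For every $K\in\R$, the set function $\rho(S)=\max\{\mu(\gamma(S)),-K\}$ is ultrametric. If an optimal set exists, then for all sufficiently large $K$ the optimal sets are precisely the $\rho$-optimal sets.
\end{lemma}
\begin{proof}
  We have $\mu(0)=\mu(a-a)\le\mu(a)$, so $\mu(-a)=\mu(0-a)\le\mu(a)$. Thus $\mu(-a)=\mu(a)$, which gives the formula for $\mu$ and shows that $(\mu(a),\mu(b),\mu(a+b))$ is balanced. By~\ref{B3}, $\rho$ is ultrametric. The last assertion holds because $\sum_{C\in\pi(F)}h(\gamma(C))=h(\gamma(V))$ does not depend on $F$.
\end{proof}

\begin{lemma}\label{lem:special}
  Let $K>\sum_{e\in E}|w(e)|$, $f(0)=-K$, and $f(a)=0$ for $a\neq0$. Then $f$ is ultrametric, and the optimal sets are precisely the acyclic $\gamma$-nonzero sets of maximum weight.
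\end{lemma}
\begin{proof}
  The first assertion is clear. A component of $G$ on which $\gamma$ vanishes contains at least one zero-sum member of $\pi(F)$, and exactly one if and only if $F$ connects it. Any other component can be partitioned into trees, each with exactly one vertex of nonzero label. So the acyclic $\gamma$-nonzero sets are exactly the acyclic sets with the fewest zero-sum members in $\pi(F)$. The lemma follows from the choice of $K$.
\end{proof}

\section{Maximum value acyclic sets}\label{sec:algo}

In this section, $G=(V,E)$ is a graph, $w:E\to\R$ is a weight, and $\rho$ is an ultrametric set function on $V$. We first show that all edges outside a maximum weight spanning forest can be ignored.

\begin{lemma}\label{lem:mst}
  Every maximum weight spanning forest $T$ of $G$ contains a $\rho$-optimal set.
\end{lemma}
\begin{proof}
  Choose a $\rho$-optimal set $F$ with $|F-T|$ minimum, and suppose that $e\in F-T$. Let $F'=F-\{e\}$, and let $A,B\in\pi(F')$ contain the ends of $e$, where $\rho(A)\le\rho(B)$. Since $\rho(A\cup B)\le\rho(B)$,
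  \begin{equation}\label{eq:gain}
    0\le\val_\rho(F)-\val_\rho(F')\le w(e)-\rho(A).
  \end{equation}
  Every edge of the path in $T$ between the ends of $e$ has weight at least $w(e)$. So there are distinct members $A=C_0,C_1,\dots,C_k=B$ of $\pi(F')$ and edges $e_1,\dots,e_k\in T$ such that $e_i$ joins $C_{i-1}$ to $C_i$ and $w(e_i)\ge w(e)$. If $k=1$, then $F'\cup\{e_1\}$ contradicts the choice of $F$. Thus $k\ge2$.

  Let $U_i=C_0\cup\dots\cup C_i$. Let $j$ be the least index in $\{1,\dots,k\}$ with $\rho(U_j)\ge\rho(C_j)$, and let $j=k+1$ if there is none. By~\ref{B1}, $\rho(U_i)<\rho(C_i)=\rho(U_{i-1})$ for $1\le i<j$. Hence $\rho(C_i)\le\rho(A)$ for $1\le i<j$, and the inequality is strict when $i\ge2$. As $k\ge2$ and $\rho(C_k)\ge\rho(A)$, we have $j\le k$.

  The set $F''=F'\cup\{e_1,\dots,e_j\}$ is acyclic, and
  \[
    \val_\rho(F'')-\val_\rho(F')=\bigl(w(e_j)-\rho(A)\bigr)+\sum_{i=1}^{j-1}\bigl(w(e_i)-\rho(C_i)\bigr)+\bigl(\rho(U_j)-\rho(C_j)\bigr).
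  \]
  By~\eqref{eq:gain}, $w(e_i)\ge w(e)\ge\rho(A)\ge\rho(C_i)$ for $1\le i<j$. So the right side is at least $w(e)-\rho(A)$, and~\eqref{eq:gain} shows that $F''$ is $\rho$-optimal. But $|F''-T|<|F-T|$, a contradiction.
\end{proof}

The trees of a forest can be treated separately, so it remains to solve the problem on a rooted tree $T$. For a vertex $v$ other than the root, let $p(v)$ be its parent and $e_v$ be the edge joining $v$ to $p(v)$. Algorithm~\ref{alg:tree} marks each vertex as \emph{kept} or \emph{cut}, forms the forest of parent edges of kept vertices, and then changes at most one edge for each tree of that forest.

\begin{algorithm}
  \caption{A $\rho$-optimal set in a rooted tree}\label{alg:tree}
  \begin{algorithmic}[1]
    \For{each vertex $v$, children before parents}
      \State $A_v\gets\{v\}\cup\bigcup\{A_u: u\text{ is a kept child of }v\}$
      \State $\delta_v\gets\max\{d_u:p(u)\in A_v\}$ and $z_v\gets$ a vertex $u$ attaining this maximum, if any
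      \State $t_v\gets\max\{\rho(A_v),\delta_v\}$
      \If{$v$ is the root}
        \State mark $v$ as cut
      \ElsIf{$w(e_v)<t_v$}
        \State mark $v$ as cut and $d_v\gets w(e_v)$
      \Else
        \State mark $v$ as kept and $d_v\gets2\rho(A_v)-w(e_v)$
      \EndIf
    \EndFor
    \State $F_0\gets\{e_v:v\text{ is kept}\}$
    \State \Return $F_0\triangle\{e_{z_v}:v\text{ is cut and }\rho(A_v)<\delta_v\}$
  \end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:tree}
  Algorithm~\ref{alg:tree} returns a $\rho$-optimal set of $T$.
\end{proposition}
\begin{proof}
  Let $\Phi=w(F_0)+\sum_{v\text{ cut}}t_v$. The proposition follows from two claims.

  \begin{claim}
    The maximum of $\val_\rho$ on $T$ is $\Phi$.
  \end{claim}
  \begin{proof}
    Let $v_1,\dots,v_n$ be the vertices in the order of processing. For $0\le i<n$, let $P_i=\{v_1,\dots,v_i\}$ and $T_i=T-P_i$. For $v\in V(T_i)$ and nonempty $S\subseteq V(T_i)$, define
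    \begin{gather*}
      A_v^i=\{v\}\cup\bigcup\{A_u:u\in P_i\text{ is a kept child of }v\},\qquad
      \delta_v^i=\max\{d_u:u\in P_i,\ p(u)\in A_v^i\},\\
      \rho_i(S)=\max\Bigl\{\rho\Bigl(\bigcup_{v\in S}A_v^i\Bigr),\ \max_{v\in S}\delta_v^i\Bigr\}.
    \end{gather*}
    The sets $A_v^i$ with $v\in V(T_i)$ are pairwise disjoint, so $\rho_i$ is ultrametric by~\ref{B3}. Moreover, $\rho_0=\rho$ and $\rho_i(\{v_{i+1}\})=t_{v_{i+1}}$. Let $\Phi_i$ be the maximum of $\val_{\rho_i}$ on $T_i$. Then $\Phi_{n-1}=t_{v_n}$, so it suffices to show that
    \begin{equation}\label{eq:step}
      \Phi_i=\Phi_{i+1}+\max\{w(e_u),t_u\}\qquad\text{for }u=v_{i+1}\text{ and }0\le i\le n-2.
    \end{equation}

    Write $x=w(e_u)$ and $t=t_u$, and let $S\subseteq V(T_{i+1})$ be nonempty. If $p(u)\notin S$, then $\rho_{i+1}(S)=\rho_i(S)$. Suppose that $p(u)\in S$, and let $S^+=S\cup\{u\}$. The triple $(\rho_i(S),\rho_i(S^+),t)$ is balanced. If $u$ is cut, then $x<t$, and~\ref{B2} gives
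    \[
      \max\{\rho_i(S)+t,\ \rho_i(S^+)+x\}=t+\max\{\rho_i(S),x\}=t+\rho_{i+1}(S).
    \]
    If $u$ is kept, then $x\ge t$, and~\ref{B2} gives
    \[
      \max\{\rho_i(S)+t,\ \rho_i(S^+)+x\}=x+\max\{\rho_i(S^+),2t-x\}=x+\rho_{i+1}(S).
    \]
    For the last equality, note that $\rho_{i+1}(S)=\max\{\rho_i(S^+),d_u\}$. If $t=\rho(A_u)$, then $d_u=2t-x$. Otherwise $t=\delta_u$, and $d_u\le 2t-x\le t\le\rho_i(S^+)$.

    Every edge set of $T_i$ is $F$ or $F\cup\{e_u\}$ for an edge set $F$ of $T_{i+1}$. Applying these identities to the component $S$ of $F$ containing $p(u)$ proves~\eqref{eq:step}.
  \end{proof}

  \begin{claim}
    The returned set has value $\Phi$.
  \end{claim}
  \begin{proof}
    The members of $\pi(F_0)$ are the sets $A_v$ with $v$ cut. Call a cut vertex $v$ \emph{deficient} if $\rho(A_v)<\delta_v$. If $v$ is deficient and $z_v$ is cut, then draw an arc from $v$ to $z_v$. In this case, $t_v=w(e_{z_v})<t_{z_v}$. Each vertex has at most one outgoing arc, and it has at most one incoming arc because $p(z_v)\in A_v$. So the arcs partition the cut vertices into directed paths.

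    Let $y_1\cdots y_k$ be one of these paths and $X=A_{y_1}\cup\dots\cup A_{y_k}$. The algorithm adds $e_{y_2},\dots,e_{y_k}$ to $F_0$. These edges make $X$ connected, and their total weight is $t_{y_1}+\dots+t_{y_{k-1}}$. Let $t=t_{y_k}$. For $i<k$ we have $\rho(A_{y_i})<t_{y_i}<t$, and so $\rho(X-A_{y_k})<t$ if $k>1$.

    If $y_k$ is not deficient, then $\rho(A_{y_k})=t$, so $X$ is a component of the output with $\rho(X)=t$ by~\ref{B1}. If $y_k$ is deficient, then $\rho(X)<t$ and $u=z_{y_k}$ is kept. The algorithm removes $e_u$, which splits $X$ into $A_u$ and $X-A_u$. Since $w(e_u)\ge\rho(A_u)$,
    \[
      \rho(X)<t=2\rho(A_u)-w(e_u)\le\rho(A_u).
    \]
    By~\ref{B1}, $\rho(X-A_u)=\rho(A_u)$, and therefore $\rho(A_u)+\rho(X-A_u)-w(e_u)=t$.

    In both cases, the path contributes $t_{y_1}+\dots+t_{y_k}$ to the value beyond $w(F_0)$. Summing over all paths proves the claim.
  \end{proof}
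  This completes the proof of the proposition.
\end{proof}

\begin{theorem2}
  Suppose that $f$ satisfies~\ref{it:ii} of Theorem~\ref{thm:delta}. Given a maximum weight spanning forest of $G$, one can solve \textsc{Maximum Value Acyclic Set} in time $O(|V(G)|)$.
\end{theorem2}
\begin{proof}
  Take $\rho$ from Lemma~\ref{lem:reduce} and run Algorithm~\ref{alg:tree} on each tree of the given forest. We treat $K$ as a symbol: numbers are stored in the form $a+bK$ and compared as they would be for all large $K$. By Lemmas~\ref{lem:reduce} and~\ref{lem:mst} and Proposition~\ref{prop:tree}, the output is optimal if an optimal set exists. Computing its value tells us whether this is the case.

  We store only $\gamma(A_v)$ in place of $A_v$. The number $\delta_v$ is the maximum of $d_u$ over the children $u$ of $v$ and of $\delta_u$ over the kept children, and $z_v$ is found along with it. So the work at $v$ is proportional to one plus the number of its children.
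\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algo}]
  One reduction follows from Lemma~\ref{lem:special} and Theorem~\ref{thm:algo}. For the other, label all vertices by $0$; the acyclic $\gamma$-nonzero sets are then the spanning forests. A maximum weight spanning tree can be found in expected time $O(m)$ by Karger, Klein, and Tarjan~\cite{KKT}, and in time $O(m\,\alpha(m,n))$ by Chazelle~\cite{Chazelle}.
\end{proof}

\section{Valuated delta-matroids from ultrametric functions}\label{sec:valuated}

Each comparison made by our algorithm involves the weights of at most two edges. We now show that this alone forces the exchange axiom, in the spirit of the greedy characterization of delta-matroids~\cite{Bouchet87}. By Lemma~\ref{lem:reduce}, the next theorem proves that~\ref{it:ii} implies~\ref{it:i} in Theorem~\ref{thm:delta}.

\begin{theorem}\label{thm:setfunction}
  For every graph $G=(V,E)$, ultrametric set function $\rho$ on $V$, and weight $w_0:E\to\R$, the $\rho$-optimal sets form a delta-matroid.
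\end{theorem}
\begin{proof}
  Let $\mathcal Q$ be the finite set of affine functions of $w\in\R^E$ of the forms
  \[
    \rho(S),\qquad w(e),\qquad 2\rho(S)-w(e)\qquad(\emptyset\neq S\subseteq V,\ e\in E).
  \]
  Run Kruskal's algorithm and then Algorithm~\ref{alg:tree}, with fixed rules for breaking ties and for choosing roots and orders. The output is $\rho$-optimal for $w$, and it depends only on the signs at $w$ of the differences $q-q'$ with $q,q'\in\mathcal Q$.

  Let $\mathcal F$ be the family of $\rho$-optimal sets for $w_0$. By Lemma~\ref{lem:edges}, it suffices to rule out adjacent $X,Y\in\mathcal F$ with $|X\triangle Y|\ge3$. Given such a pair, choose $c\in\R^E$ such that $X$ and $Y$ are the only members of $\mathcal F$ maximizing $c$. For small $\varepsilon>0$, they are the only $\rho$-optimal sets for $w_1=w_0+\varepsilon c$. Hence no other set is $\rho$-optimal for any weight in some open neighbourhood $N$ of $w_1$.

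  The weights for which $\val_\rho(X)=\val_\rho(Y)$ form a hyperplane $H$ through $w_1$, whose normal vector $\one_X-\one_Y$ has at least three nonzero entries. Each difference $q-q'$ involves at most two variables, so no nonconstant difference vanishes on all of $H$. Choose $w_2\in H\cap N$ at which no nonconstant difference vanishes. Then the output is the same for all weights near $w_2$. However, near $w_2$, the unique $\rho$-optimal set is $X$ on one side of $H$ and $Y$ on the other, a contradiction.
\end{proof}

\section{Necessity of the ultrametric condition}\label{sec:converse}

In this section, we assume that $f$ satisfies~\ref{it:i} of Theorem~\ref{thm:delta}, and we prove~\ref{it:ii}. Only graphs with at most four edges are needed. We repeatedly use the fact that two sets $X,Y$ with $|X\triangle Y|\ge3$ cannot be the only optimal sets. Let $Z=\{a\in\Gamma:f(a)=-\infty\}$.

\begin{lemma}\label{lem:subgroup}
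  The set $Z$ is empty or a subgroup.
\end{lemma}
\begin{proof}
  Suppose that $x,y\in Z$ and $d=y-x\notin Z$. Label a $4$-cycle by $x,d-x,x,d-x$ in cyclic order, and give all edges the weight $-K$. Both perfect matchings have value $2f(d)-2K$. Every other set of at most two edges leaves a component with label sum $x$ or $y$, and so has value $-\infty$. For large $K$, the two perfect matchings are therefore the only optimal sets, a contradiction.
\end{proof}

The next two lemmas are instances of the three-element condition of~\cite{CCLV} and of the three-term relation for valuated matroids of Dress and Wenzel~\cite{DW}. We include direct proofs.

\begin{lemma}\label{lem:triangle}
  If $a+b+c\notin Z$, then
  \[
    f(a+b)+f(c)\le\max\Bigl\{f(b+c)+f(a),\ f(a+c)+f(b),\ \tfrac12\bigl(f(a)+f(b)+f(c)+f(a+b+c)\bigr)\Bigr\}.
  \]
\end{lemma}
\begin{proof}
  Write the inequality as $p_c\le\max\{p_a,p_b,\frac12(\sigma+q)\}$, where $q=f(a+b+c)$. If it fails, then there is a real number $s$ with
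  \[
    \max\{p_a-q,\ p_b-q,\ \tfrac12(\sigma-q)\}<s<p_c-q.
  \]
  Label a triangle by $a,b,c$, and let $e_a,e_b,e_c$ be the opposite edges. Put $w(e_a)=w(e_b)=s$ and $w(e_c)=2s+q-p_c$. Then $\{e_c\}$ and $\{e_a,e_b\}$ have value $2s+q$. The other acyclic sets have the smaller values $\sigma$, $s+p_a$, $s+p_b$, and $3s+2q-p_c$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:square}
  Let $E$ be the edge set of a labelled $4$-cycle whose label sum is in $Z$. For a two-element set $X\subseteq E$, let $g(X)=\sum_{C\in\pi(X)}f(\gamma(C))$. Then the three numbers $g(X)+g(E-X)$, one for each complementary pair, form a balanced triple.
\end{lemma}
\begin{proof}
  Let $X_1,X_2,X_3$ be the two-element sets containing a fixed edge. Suppose that $2m=g(X_1)+g(E-X_1)$ exceeds the other two sums. The linear forms $w(E),w(X_1),w(X_2),w(X_3)$ are independent. So we can choose $w$ with $w(E)=0$ such that $X_1$ and $E-X_1$ have value $m$ and the other four two-element sets have smaller values. Spanning trees have value $-\infty$. After a large constant is added to all weights, $X_1$ and $E-X_1$ are the only optimal sets, a contradiction.
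\end{proof}

Define $\mu(a)=\frac12(f(a)+f(-a))$ for $a\in\Gamma$, and $h(a)=\frac12(f(a)-f(-a))$ for $a\notin Z$. By Lemma~\ref{lem:subgroup}, $h$ is real-valued, and $\mu(a)=-\infty$ if and only if $a\in Z$.

\begin{lemma}\label{lem:even}
  The function $\mu$ is ultrametric.
\end{lemma}
\begin{proof}
  Since $\mu(-a)=\mu(a)$, it suffices to show that $\mu(a+b)\le\max\{\mu(a),\mu(b)\}$.

  First suppose that $Z=\emptyset$, and let $a+b+c=0$. After negating all three elements if necessary, we have $f(a)+f(b)+f(c)\le\mu(a)+\mu(b)+\mu(c)$. By Lemma~\ref{lem:triangle},
  \[
    2\mu(c)\le\max\Bigl\{2\mu(a),\ 2\mu(b),\ \tfrac12\bigl(\mu(a)+\mu(b)+\mu(c)+\mu(0)\bigr)\Bigr\}.
  \]
  The case $(a,-a,0)$ shows that $\mu(0)\le\mu(a)$ for all $a$. The general case then excludes $\mu(c)>\max\{\mu(a),\mu(b)\}$.

  Now suppose that $Z\ne\emptyset$, so that $0\in Z$. For $c\notin Z$, Lemma~\ref{lem:triangle} applied to $(c,c,-c)$ gives $f(2c)+f(-c)\le\frac12(3f(c)+f(-c))$. Adding the same inequality for $-c$, we obtain
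  \begin{equation}\label{eq:double}
    \mu(2c)\le\mu(c).
  \end{equation}
  For $s_1,\dots,s_4\in\Gamma$, apply Lemma~\ref{lem:square} to the cycle labelled by $s_2-s_1$, $s_3-s_2$, $s_4-s_3$, $s_1-s_4$. It shows that
  \[
    \bigl(\mu(s_1-s_2)+\mu(s_3-s_4),\ \ \mu(s_1-s_3)+\mu(s_2-s_4),\ \ \mu(s_1-s_4)+\mu(s_2-s_3)\bigr)
  \]
  is balanced. Suppose that $c=a+b$ and $\mu(c)>\max\{\mu(a),\mu(b)\}$. The elements $0,a,c,c+a$ give the triple $(2\mu(a),\,2\mu(c),\,\mu(c+a)+\mu(b))$. By~\ref{B1}, $\mu(c+a)+\mu(b)=2\mu(c)$, and so $\mu(c+a)>\mu(c)$. The elements $0,a,c,-c$ give the triple
  \[
    \bigl(\mu(a)+\mu(2c),\ \ \mu(c)+\mu(c+a),\ \ \mu(c)+\mu(b)\bigr).
  \]
  Its middle entry exceeds $2\mu(c)$. By~\eqref{eq:double}, both other entries are less than $2\mu(c)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:odd}
  If $a,b,c\notin Z$ and $a+b+c=0$, then $h(a)+h(b)+h(c)=0$.
\end{lemma}
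\begin{proof}
  Otherwise, after negating all three elements if necessary, we have $h(a)+h(b)+h(c)=3\eta$ with $\eta>0$. Label a four-vertex path by $a,b,c,a$ in order, and give its edges $1,2,3$ the weights
  \[
    w_1=\mu(a)+\mu(b)-\mu(c)+\eta,\quad w_2=\mu(b)+\mu(c)-\mu(a)+\eta,\quad w_3=\mu(c)+\mu(a)-\mu(b)+\eta.
  \]
  By Lemma~\ref{lem:even}, each $w_i$ exceeds $\min\{\mu(a),\mu(b),\mu(c)\}\ge f(0)$. Deleting a nonempty set $J$ of edges from the path changes the value as follows.
  \[
    \begin{array}{c|ccccc}
      J&\{1\}&\{2\}&\{3\}&\text{any two edges}&\{1,2,3\}\\\hline
      \text{change}&f(0)-w_1&-4\eta&f(0)-w_3&-2\eta&0
    \end{array}
  \]
  Thus $\emptyset$ and $\{1,2,3\}$ are the only optimal sets, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
  It remains to deduce~\ref{it:ii} from the lemmas of this section. If $Z=\Gamma$, there is nothing to prove. If $Z=\emptyset$, then $f=\mu+h$ is the required decomposition by Lemmas~\ref{lem:even} and~\ref{lem:odd}. So let $Z$ be a proper subgroup.

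  Suppose that $Z$ has index at least $3$. It suffices to extend $h$ to a homomorphism on $\Gamma$. Let $z\in Z$. If $a,a'\notin Z$ lie in different cosets, then Lemma~\ref{lem:odd} gives $h(z+a)-h(z+a')=h(a-a')=h(a)-h(a')$. There are at least two cosets other than $Z$, so $h(z+a)-h(a)$ is the same for all $a\notin Z$. Define $h(z)$ to be this number. We check that $h(x+y)=h(x)+h(y)$. If $x,y,x+y\notin Z$, this is Lemma~\ref{lem:odd}. If exactly one of $x,y$ is in $Z$, it is the definition. If $x,y\notin Z$ and $x+y\in Z$, use the definition with $a=-y$. If $x,y\in Z$, then $h(x+y)=h(x+y+a)-h(a)=h(x)+h(y+a)-h(a)=h(x)+h(y)$.

  Finally, suppose that $Z$ has index $2$, and fix $a\notin Z$. For $z,z'\in Z$, apply Lemma~\ref{lem:square} to the cycle labelled by $a,z,a,z'$. The three sums are $2f(a+z)+2f(a+z')$, $2f(a+z+z')+2f(a)$, and $-\infty$, so the first two are equal. Hence $k(z)=f(a+z)-f(a)$ is a homomorphism on $Z$. It extends to the homomorphism $\tilde h(x)=k(2x)/2$ on $\Gamma$. The function $f-\tilde h$ is constant on $\Gamma-Z$ and equals $-\infty$ on $Z$, so it is ultrametric.
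\end{proof}

\section{Representations over arbitrary fields}\label{sec:repre}

We show that a representation of a suitable $\Gamma$-graphic delta-matroid contains field elements with the same zero-sum subsets as a given sequence in $\Gamma$. This is analogous to the connection between lift matroids of gain graphs and additive groups of fields studied by Zaslavsky~\cite{Zaslavsky}.

\begin{proposition}\label{prop:transfer}
  For all nonzero $g_1,\dots,g_n\in\Gamma$ with $n\ge 1$, there is a $\Gamma$-graphic delta-matroid $M$ with the following property. If $M$ is representable over a field $\F$, then there are $\phi_1,\dots,\phi_n\in\F$ such that, for every $J\subseteq\{1,\dots,n\}$,
  \[
    \sum_{i\in J}g_i=0\quad\text{if and only if}\quad\sum_{i\in J}\phi_i=0.
  \]
\end{proposition}
\begin{proof}
  By appending a copy of $g_1$ if necessary, we may assume that $g_1+\dots+g_n\ne0$. Let $G=(V,E)$ have the vertices $x,y,r,v_0,v_1,\dots,v_n$. Join $y$ to all other vertices, and call this star $T$. Join $x$ to $v_0,\dots,v_n$ as well. Define
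  \[
    \gamma(x)=\gamma(r)=g_1,\qquad\gamma(v_0)=-g_1,\qquad\gamma(v_i)=g_i\ \ (i\ge1),\qquad\gamma(y)=-(g_1+\dots+g_n),
  \]
  and let $M=\mathcal G(G,\gamma)$. No label is zero, $\gamma(V-\{r\})=0$, and $\gamma(V)\neq0$. In particular, $\emptyset$ and all spanning trees are feasible.

  Suppose that $M$ is representable over $\F$. By~\ref{R1}, its feasible sets are the members of $\mathcal F(A)$ for a matrix $A$ with $A^\top=\pm A$. Let $V'=V-\{y\}$, and let $I$ be the $V'\times E$ matrix with the column $\one_{\{v\}}$ for each edge $yv$ and the column $\one_{\{x\}}-\one_{\{v_i\}}$ for each edge $xv_i$. This is an oriented incidence matrix of $G$ without the row of $y$.

  \begin{claim}
    We may assume that $A=I^\top BI$ for a nonsingular matrix $B$ with $B^\top=\pm B$.
  \end{claim}
  \begin{proof}
    The rank of a symmetric or skew-symmetric matrix is the largest order of a nonsingular principal submatrix. So $A$ has rank $|T|$, and $A=N^\top A[T]N$ for $N=A[T]^{-1}A[T,E]$. If $|Y|=|T|$, then $\det A[Y]=(\det N[T,Y])^2\det A[T]$. Hence $N[T,Y]$ is nonsingular if and only if $Y$ is a spanning tree.

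    Index the rows of $N$ by $V'$, identifying $yv$ with $v$. The matrix $N[T,T]$ is the identity. Exchanging $yv$ for $xv_i$ in $T$ gives a spanning tree exactly when $v\in\{x,v_i\}$. So the column of $xv_i$ in $N$ is nonzero exactly in the rows $x$ and $v_i$. By scaling the rows $v_0,\dots,v_n$ and then the columns, we turn $N$ into $I$. That is, $N=RID$ for nonsingular diagonal matrices $R$ and $D$. Now replace $A$ by $D^{-1}AD^{-1}$, which does not change $\mathcal F(A)$, and put $B=RA[T]R$.
  \end{proof}

  Let $L=B^{-1}$, so that $L^\top=\pm L$. For an acyclic set $F$, let $U\subseteq\F^{V'}$ be the span of the columns of $I$ indexed by $F$. These columns are independent, and the vectors $\one_C$ with $C\in\pi(F)$ and $y\notin C$ form a basis of $U^\perp$. The matrix $A[F]$ is singular if and only if $BU\cap U^\perp\neq\{0\}$, or equivalently $U\cap LU^\perp\ne\{0\}$. Therefore $F$ is feasible if and only if the matrix
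  \begin{equation}\label{eq:dual}
    \bigl(\one_C^\top L\,\one_{C'}\bigr)_{C,C'}\qquad\text{with }C,C'\in\pi(F)\text{ and }y\notin C\cup C'
  \end{equation}
  is nonsingular. Since $T-\{yr\}$ is not feasible, $L_{rr}=0$.

  For $J\subseteq\{1,\dots,n\}$, let $S=\{x,v_0\}\cup\{v_i:i\in J\}$. There is an acyclic set $F$ with $\pi(F)=\{\{r\},\,S,\,V-S-\{r\}\}$. The label sums of these three parts are $g_1$, $\gamma(S)$, and $-\gamma(S)$, so $F$ is feasible if and only if $\gamma(S)\ne0$. As $L_{rr}=0$, the determinant of~\eqref{eq:dual} is $\pm(\sum_{v\in S}L_{rv})^2$. Thus
  \[
    \sum_{i\in J}g_i=0\quad\text{if and only if}\quad L_{rx}+L_{rv_0}+\sum_{i\in J}L_{rv_i}=0.
  \]
  The case $J=\emptyset$ gives $L_{rx}+L_{rv_0}=0$, so we can take $\phi_i=L_{rv_i}$.
\end{proof}

For the other direction, we use the construction of Kim, Lee, and Oum~\cite[proof of Theorem~1.6]{KLO}, which works over every field.

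\begin{lemma}\label{lem:field}
  If $\phi:V(G)\to\F$ is a labelling in the additive group of a field $\F$, then $\mathcal G(G,\phi)$ is representable over $\F$.
\end{lemma}
\begin{proof}
  By~\cite[Lemma~7.4 and Proposition~4.6]{KLO}, $\mathcal G(G,\phi)$ is a minor of the delta-matroid of a labelled graph with no zero label. So by~\ref{R2}, we may assume that $\phi$ is nowhere zero. Let $I$ be an oriented incidence matrix of $G$ and $A=I^\top\operatorname{diag}(1/\phi(v))\,I$. If $F$ contains a cycle, then the columns of $I$ indexed by $F$ are dependent, and $A[F]$ is singular. Otherwise $A[F]$ is block diagonal with one block for each nontrivial tree of $F$. Every maximal minor of the incidence matrix of a tree is $\pm1$, so the Cauchy--Binet formula gives
  \[
    \det A[F]=\prod_{C\in\pi(F)}\phi(C)\Big/\prod_{v\in V(G)}\phi(v).\qedhere
  \]
\end{proof}

\begin{theorem3}
  Let $\Gamma$ be an abelian group and $\F$ be a field. Every $\Gamma$-graphic delta-matroid is representable over $\F$ if and only if one of the following holds.
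  \begin{enumerate}[label=\rm(\alph*)]
    \item $\F$ has characteristic $0$ and $\Gamma$ is torsion-free.
    \item $\F$ has characteristic $p>0$, $p\Gamma=0$, and either $\F$ is infinite or $|\Gamma|\le|\F|$.
  \end{enumerate}
\end{theorem3}
\begin{proof}
  Suppose that every $\Gamma$-graphic delta-matroid is representable over $\F$. Let $g\in\Gamma$ be nonzero and $j\ge1$. Apply Proposition~\ref{prop:transfer} to $j$ copies of $g$ followed by $-g$. Then $\phi_1=\dots=\phi_j=-\phi_{j+1}\neq0$, and hence
  \begin{equation}\label{eq:order}
    jg=0\text{ in }\Gamma\quad\text{if and only if}\quad j=0\text{ in }\F.
  \end{equation}
  So $\Gamma$ is torsion-free in characteristic $0$, and $p\Gamma=0$ in characteristic $p$. Next, let $a_0,\dots,a_n\in\Gamma$ be distinct, and apply the proposition to $g_i=a_i-a_{i-1}$. No nonempty block of consecutive terms has sum zero, so the $n+1$ elements $\phi_1+\dots+\phi_i$ with $0\le i\le n$ are distinct. Thus $|\Gamma|\le|\F|$ if $\F$ is finite.

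  Conversely, assume (a) or (b). Let $(G,\gamma)$ be a $\Gamma$-labelled graph, and let $\Gamma_0$ be the subgroup generated by its labels. We find a homomorphism $\psi:\Gamma_0\to\F$ that is nonzero on each nonzero sum $\gamma(S)$. In case (a), $\Gamma_0\cong\Z^k$, and $\psi(c_1,\dots,c_k)=\sum_ic_iK^i$ works for a large integer $K$. In case (b), $\Gamma_0\cong\Z_p^k$ with $p^k\le|\F|$, so we can choose $\psi$ injective. Then $\mathcal G(G,\gamma)=\mathcal G(G,\psi\circ\gamma)$. By Lemma~\ref{lem:field}, this delta-matroid and its twists are representable over $\F$.
\end{proof}

Since the delta-matroid in Proposition~\ref{prop:transfer} does not depend on the field, we also obtain the following. It applies, for instance, to $\Z_k$ for every composite $k$.

\begin{corollary}\label{cor:nofield}
  If $\Gamma$ is not torsion-free and $p\Gamma\neq0$ for every prime $p$, then some $\Gamma$-graphic delta-matroid is representable over no field.
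\end{corollary}
\begin{proof}
  Choose $g$ of prime order $p$ and $g'$ with $pg'\ne0$. Apply Proposition~\ref{prop:transfer} to the sequence consisting of $p$ copies of $g$, $p$ copies of $g'$, and the elements $-g$ and $-g'$. As in~\eqref{eq:order}, a representation over $\F$ would give both $p=0$ and $p\ne0$ in $\F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGW}
A.~V. Borovik, I.~M. Gelfand, and N.~White, \emph{Coxeter matroids}, Progress in Mathematics, vol.~216, Birkh\"auser, Boston, 2003.

\bibitem{Bouchet87}
A.~Bouchet, \emph{Greedy algorithm and symmetric matroids}, Math. Programming \textbf{38} (1987), 147--159.

\bibitem{Bouchet88}
A.~Bouchet, \emph{Representability of $\Delta$-matroids}, Combinatorics (Eger, 1987), Colloq. Math. Soc. J\'anos Bolyai, vol.~52, North-Holland, 1988, pp.~167--182.

\bibitem{BD}
A.~Bouchet and A.~Duchamp, \emph{Representability of $\Delta$-matroids over $\GF(2)$}, Linear Algebra Appl. \textbf{146} (1991), 67--78.

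\bibitem{Chazelle}
B.~Chazelle, \emph{A minimum spanning tree algorithm with inverse-Ackermann type complexity}, J. ACM \textbf{47} (2000), 1028--1047.

\bibitem{CCLV}
N.~Cheung, T.~Chin, G.~Liu, and C.~Vinzant, \emph{Valuated delta matroids and principal minors of Hermitian matrices}, arXiv:2507.16275, 2025.

\bibitem{DW}
A.~W.~M. Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J. Comput. \textbf{24} (1995), 296--317.

\bibitem{KKT}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan, \emph{A randomized linear-time algorithm to find minimum spanning trees}, J. ACM \textbf{42} (1995), 321--328.

\bibitem{KLO}
D.~Kim, D.~Lee, and S.~Oum, \emph{$\Gamma$-graphic delta-matroids and their applications}, ISAAC 2021, LIPIcs, vol.~212, pp.~70:1--70:13. Statement numbers refer to the full version, arXiv:2104.11383.

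\bibitem{Oum}
S.~Oum, \emph{Excluding a bipartite circle graph from line graphs}, J. Graph Theory \textbf{60} (2009), 183--203.

\bibitem{Zaslavsky}
T.~Zaslavsky, \emph{Biased graphs IV: Geometrical realizations}, J. Combin. Theory Ser. B \textbf{89} (2003), 231--297.

\end{thebibliography}

\end{document}
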